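# Three-Body and Four-Body Contacts in the Subleading Tails of a $p$-wave Fermi Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the complete coefficient of the $p^{-4}$ tail of the momentum distribution, through second order in the effective range, for a three-dimensional one-component Fermi gas near a $p$-wave resonance. Existing relations express this coefficient through the effective-range contact $C_R$ and the center-of-mass motion of pairs. We show that it also contains a three-body (atom-dimer) contact and a four-body (dimer-dimer) contact, and we obtain their coefficients in closed form. We do the same for the $\omega^{-3/2}$ tail of the radio-frequency spectrum. For a $p_z$-wave resonance, a combination of two directions in momentum space cancels the center-of-mass terms at any temperature. On resonance, the new terms are of the same order as $C_R$ itself. For a weak resonance in the normal phase, they reverse the sign of the apparent $C_R$ below about $1.5T_{\rm F}$, and make its magnitude about fifty times the thermodynamic value near the superfluid transition.

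## I. Introduction

Feshbach resonances allow the interaction in an ultracold Fermi gas to be varied over a wide range [1]. For an $s$-wave interaction, Tan found that one thermodynamic derivative, the contact, fixes the large-momentum tail of the momentum distribution [2]. A $p$-wave resonance needs two such derivatives per channel: $C_v$ for the scattering volume and $C_R$ for the effective range [3–5]. Both were extracted in $^{40}$K from momentum distributions and radio-frequency (rf) spectra [6]. Measurements of $p$-wave contacts have since been extended to $^6$Li [7].

The leading tail, $n_{\mathbf p}\propto C_v/p^2$, is well understood, but the $p^{-4}$ term is more delicate. It was first identified with $C_R$. Peng, Liu and Hu [8] and the erratum of Ref. [4] then added the center-of-mass (c.m.) motion of the pairs. Inotani and Ohashi [9] evaluated both parts in the Nozières–Schmitt-Rink theory, which Yao and Zhang [10] had also applied to the contacts. They found that $C_R$ changes sign near resonance and that the c.m. terms dominate at high temperature. They concluded that measuring $C_R$ requires either cooling to near the superfluid transition temperature $T_{\rm c}$ or a thermodynamic method.

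All these derivations of the tail keep a single close pair. Three-body contacts are known for Efimov bosons [11], for $p$-wave fermions in two dimensions [12] and one dimension [13], and for two-component fermions [14]. To our knowledge, neither three-body nor four-body terms have been included in the three-dimensional $p$-wave tails.

In this paper, we show that both enter at the same power $p^{-4}$ as $C_R$, and we calculate them. The main results are Eqs. (17)–(19) for the momentum distribution and Eqs. (24)–(26) for the rf spectrum. We use the operator product expansion [15], separating hard and soft momenta in the standard way [16]. The derivation is order by order in effective field theory; we do not claim a nonperturbative bound on the remainder.

Section II sets up the model and identifies the operators that can contribute. Sections III and IV treat the momentum distribution and the rf spectrum. Section V applies the results to a $p_z$-wave resonance. Units are $\hbar=k_{\rm B}=m=1$, with unit volume.

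## II. Formulation

### A. Model and contacts

We use the two-channel model [17], supplemented by the leading atom-dimer and dimer-dimer interactions:

$$
H=\sum_{\mathbf p}\frac{p^2}{2}c^\dagger_{\mathbf p}c_{\mathbf p}
+\sum_{\mathbf q,i}\Big(\frac{q^2}{4}+\nu_i\Big)b^\dagger_{\mathbf q i}b_{\mathbf q i}
+\sum_i H_g^{(i)}+H_3+H_4 , \tag{1}
$$

$$
\begin{aligned}
H_g^{(i)}&=\frac{g_i}{2}\sum_{\mathbf q,\mathbf k}k_i\,b_{\mathbf q i}\,c^\dagger_{\mathbf q/2+\mathbf k}c^\dagger_{\mathbf q/2-\mathbf k}+{\rm h.c.},\\
H_3&=\sum_i h_i\int d\mathbf r\; d_i^\dagger\psi^\dagger\psi\, d_i ,\qquad
H_4=\pi\sum_{ijkl}\alpha_{ijkl}\int d\mathbf r\; d_i^\dagger d_j^\dagger d_k d_l .
\end{aligned}\tag{2}
$$

Here $\psi(\mathbf r)$ and $d_i(\mathbf r)$ are the atom and dimer fields, with Fourier components $c_{\mathbf p}$ and $b_{\mathbf q i}$. Channel indices run over the resonant channels only, which may be $\{x,y,z\}$, $\{x,y\}$ or $\{z\}$. Any other channel is assumed to be far detuned. The real tensor $\alpha_{ijkl}$ is symmetric within each index pair and under exchange of the pairs.

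We use dimensional regularization, so that power divergences are absorbed in the couplings. The exact inverse dimer propagator in vacuum, at relative energy $k^2$, is then $k^2-\nu_i+ig_i^2k^3/24\pi$. It reproduces $k^3\cot\delta_i=-1/v_i-k^2/R_i$ when

$$
g_i^2=24\pi R_i,\qquad \nu_i=-R_i/v_i . \tag{3}
$$

After taking derivatives we set $R_i=R$ and $g_i=g$.

We write $h_i=3\pi a_i$. Then $a_i$ is the atom-dimer scattering length in the limit $v_i\to+\infty$. For one channel, $\alpha_{zzzz}=a_{dd}$ is the corresponding dimer-dimer scattering length. Away from trimer thresholds, these lengths are at most of the order of the interaction range [18,19]. An atom-dimer coupling also appears in the effective theory of three-body losses [20].

Let $\ell$ be the largest of $R$, the interaction range, $|a_i|$ and $|\alpha_{ijkl}|$. Let $Q$ be the largest of $k_{\rm F}$, $\sqrt T$ and $|\nu_i|^{1/2}$. We assume $Q\ll p\ll1/\ell$.

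Both fields have dimension $3/2$. Hence $g$ is of order $\ell^{1/2}$, and $H_3,H_4$ are of order $\ell$. Fermi statistics, parity and Galilean invariance allow no other interaction at these orders. The next corrections, such as the shape parameter, background $p$-wave scattering and short-range corrections to the atom field, are of relative order $(p\ell)^2$. Equation (1) therefore describes any short-range interaction to the accuracy needed here, including single-channel models.

We consider equilibrium of the gas branch and neglect losses. The Hamiltonian and the state are taken to be uniform and invariant under the three reflections $r_i\to-r_i$.

The two-body contacts are derivatives of the thermodynamic potential $\Omega$ at fixed $T$, $\mu$, $a_i$ and $\alpha_{ijkl}$. From Eq. (3) and the Hellmann–Feynman theorem,

$$
C_v^{(i)}=-2\frac{\partial\Omega}{\partial v_i^{-1}}=2R\langle d_i^\dagger d_i\rangle,\qquad
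C_R^{(i)}=-2\frac{\partial\Omega}{\partial R_i^{-1}}=2R\Big\langle \nu_i d_i^\dagger d_i+\tfrac12H_g^{(i)}\Big\rangle . \tag{4}
$$

We also define

$$
X_i=\langle d_i^\dagger\psi^\dagger\psi d_i\rangle,\qquad
Y_{ijkl}=\langle d_i^\dagger d_j^\dagger d_kd_l\rangle,\qquad
K_{ij,kl}=\sum_{\mathbf q}q_kq_l\langle b^\dagger_{\mathbf q i}b_{\mathbf q j}\rangle . \tag{5}
$$

The tensor $K$ describes the c.m. motion, while $X$ and $Y$ are the three-body and four-body contacts. The latter two obey their own adiabatic relations: $\partial\Omega/\partial a_i=3\pi X_i$ and, for one channel, $\partial\Omega/\partial a_{dd}=\pi Y$.

Let $\mathcal E=i\partial_t+\nabla^2/4$ be the internal energy of a dimer. Multiplying the Heisenberg equation for $d_i$ by $d_i^\dagger$ and using Eq. (4) gives

$$
{\rm Re}\langle d_i^\dagger\mathcal E d_i\rangle=\frac{C_R^{(i)}}{2R}+h_iX_i+2\pi U_i,\qquad
U_i=\sum_{jkl}\alpha_{ijkl}\,{\rm Re}\,Y_{ijkl}. \tag{6}
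$$

### B. Operators that contribute

The occupation $n_{\mathbf p}$ is the derivative of $\Omega$ with respect to the energy $\epsilon_{\mathbf p}$ of one atomic mode. For $p\gg Q$, each diagram factorizes into two parts. One is a one-particle-irreducible hard subgraph containing this mode. The other is the expectation value of a local operator made of the soft legs of that subgraph. The hard subgraph is evaluated in vacuum, since thermal occupations at momentum $p$ are exponentially small.

Consider a hard subgraph with $\mathcal N$ soft legs, $L$ loops, $N_3$ cubic vertices and $N_4$ quartic vertices. Counting line ends gives $N_3/2+N_4=\mathcal N/2+L-1$. If the operator carries $D$ derivatives, dimensional analysis fixes its coefficient in $n_{\mathbf p}$ to scale as

$$
\ell^{\,\mathcal N/2}\,(p\ell)^{L-1}\,p^{-\mathcal N-D}. \tag{7}
$$

A time derivative or a factor $\nu_i$ counts as two derivatives. Through order $\ell^2$ and $p^{-4}$, the possibilities are as follows.

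1. For $\mathcal N=2$, the atom self-energy vanishes in vacuum and the dimer self-energy is a single bubble. We need this bubble with $D\le2$.
2. For $\mathcal N=3$, there is no contribution, because the cubic vertex has no irreducible correction in vacuum.
3. For $\mathcal N=4$, we need $L=1$ and $D=0$. Number conservation and $\psi^2=0$ leave only $d^\dagger\psi^\dagger\psi d$ and $d^\dagger d^\dagger dd$.

Operators with an odd number of spatial derivatives average to zero by inversion symmetry. Earlier work contains the first class, and the third is the one we add.

## III. Large-momentum tail of the momentum distribution

### A. Two soft legs

A dimer of momentum $\mathbf q$ dissociates into atoms at $\mathbf p$ and $\mathbf q-\mathbf p$ with amplitude $-g\,\mathbf k\cdot\mathbf b_{\mathbf q}/(k^2-\mathcal E)$, where $\mathbf k=\mathbf p-\mathbf q/2$. Thus

$$
n^{(2)}_{\mathbf p}=g^2\sum_{\mathbf q}\big\langle(\mathbf k\cdot\mathbf b_{\mathbf q})^\dagger\,(k^2-\mathcal E)^{-2}\,(\mathbf k\cdot\mathbf b_{\mathbf q})\big\rangle , \tag{8}
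$$

understood as an expansion in $\mathbf q$ and $\mathcal E$. With $\hat{\mathbf p}=\mathbf p/p$, the expansion reads

$$
n^{(2)}_{\mathbf p}=\frac{12\pi}{p^2}\sum_iC_v^{(i)}\hat p_i^2
+\frac1{p^4}\Big[2g^2\sum_i\hat p_i^2\,{\rm Re}\langle d_i^\dagger\mathcal Ed_i\rangle+C_{\rm cm}(\hat{\mathbf p})\Big]+O(p^{-6}), \tag{9}
$$

$$
C_{\rm cm}(\hat{\mathbf p})=3\pi R\,p^4\sum_{ijkl}K_{ij,kl}\,\frac{\partial^2}{\partial p_k\partial p_l}\frac{p_ip_j}{p^4}. \tag{10}
$$

In Eq. (10), $k$ and $l$ run over all three directions. This is the c.m. term of Refs. [4,8,9].

### B. Four soft legs

Since $D=0$, the soft fields may be taken constant: $d_i\to\phi_i$ and $\psi\to\chi$, where $\chi$ is a Grassmann number. At one loop we need only the part of $H$ that is quadratic in the hard modes $c_\pm=c_{\pm\mathbf p}$ and $\mathbf b_\pm=\mathbf b_{\pm\mathbf p}$. Its ground-state energy $E_0$ gives $n_{\mathbf p}=\partial E_0/\partial\epsilon_+$, evaluated at $\epsilon_\pm=p^2/2$.

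The relevant terms are

$$
H_{\mathbf p}=\sum_\pm\Big[(\epsilon_\pm+w)c_\pm^\dagger c_\pm+\frac{p^2}{4}\mathbf b_\pm^\dagger\cdot\mathbf b_\pm\Big]+(V_1+V_2+V_3+{\rm h.c.}), \tag{11}
$$

$$
V_1=\Delta\,c_+^\dagger c_-^\dagger,\qquad
V_2=\sum_\pm\pm\frac g2(\mathbf p\cdot\mathbf b_\pm^\dagger)\,\chi c_\pm,\qquad
V_3=\sum_{\pm,i}h_i\phi_i\,b^\dagger_{\mp,i}c_\pm^\dagger\chi , \tag{12}
$$

where $\Delta=g\,\mathbf p\cdot\boldsymbol\phi$ and $w=\sum_jh_j|\phi_j|^2$.

The omitted quadratic terms each carry two soft legs and do not affect our result. Those of the form $b^\dagger b$, $c^\dagger b$ or $b^\dagger c$ annihilate the hard vacuum $|0\rangle$. With four legs in total, they could only appear between $V_1^\dagger$ and $V_1$, where they vanish because no hard dimer is present. Those of the form $b^\dagger b^\dagger$ or $bb$ give a four-leg energy independent of $\epsilon_\pm$.

Put $e=\epsilon_++\epsilon_-$. For $\chi=0$, Eq. (11) is a two-level problem with energy

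$$
\tfrac12\Big[e+2w-\sqrt{(e+2w)^2+4|\Delta|^2}\Big].
$$

For $\chi\ne0$, the states $b^\dagger_{\mp,i}c^\dagger_\pm\chi|0\rangle$ are also reached, either directly through $V_3$ or through $V_1$ followed by $V_2$. The first-order pair state is $-(\Delta/e)c_+^\dagger c_-^\dagger|0\rangle$, and anticommuting the fermions gives

$$
V_2\Big(-\frac\Delta e\Big)c_+^\dagger c_-^\dagger|0\rangle=\frac{g\Delta}{2e}\sum_\pm(\mathbf p\cdot\mathbf b_\mp^\dagger)\,c_\pm^\dagger\chi|0\rangle .
$$

The total matrix element is therefore the same for both signs:

$$
M_i=h_i\phi_i+\frac{g^2p_i\,(\mathbf p\cdot\boldsymbol\phi)}{2e}. \tag{13}
$$

There is no normalization term proportional to $\bar\chi\chi$, because $V_2$ and $V_2^\dagger$ annihilate $|0\rangle$. Through four legs,

$$
E_0=-\frac{|\Delta|^2}{e}+\frac{2w|\Delta|^2}{e^2}+\frac{|\Delta|^4}{e^3}
-\bar\chi\chi\sum_\pm\frac{\sum_i|M_i|^2}{\epsilon_\pm+p^2/4}. \tag{14}
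$$

The first term is already included in Eq. (9). Write $\phi_{\hat p}=\hat{\mathbf p}\cdot\boldsymbol\phi$. At $e=p^2$ we have $M_i=h_i\phi_i+\tfrac12g^2\hat p_i\phi_{\hat p}$ and $\partial M_i/\partial\epsilon_+=-g^2\hat p_i\phi_{\hat p}/2p^2$. Differentiating the remaining terms gives $n^{(4)}_{\mathbf p}=\langle W_4\rangle/p^4$, with

$$
W_4=-4g^2w|\phi_{\hat p}|^2-3g^4|\phi_{\hat p}|^4
+\bar\chi\chi\Big[\frac{16}9\sum_i|M_i|^2+\frac83g^2\,{\rm Re}\Big(\bar\phi_{\hat p}\sum_i\hat p_iM_i\Big)\Big]. \tag{15}
$$

Products of soft fields now become normal-ordered operators. Define

$$
s=\sum_i\hat p_i^2,\qquad P_i=\sum_ja_jY_{ijji},\qquad Y(\hat{\mathbf p})=\sum_{ijkl}\hat p_i\hat p_j\hat p_k\hat p_lY_{ijkl}.
$$

The sums run over resonant channels, so $s=1$ when all three are resonant. Reflection symmetry removes the off-diagonal terms, leaving

$$
\langle W_4\rangle=-12\pi g^2\sum_i\hat p_i^2P_i-3g^4Y(\hat{\mathbf p})
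+\sum_iX_i\Big[\frac{16}9h_i^2+\hat p_i^2\Big(\frac{40}9g^2h_i+\frac{16}9g^4s\Big)\Big]. \tag{16}
$$

### C. Complete asymptotic form

We add Eqs. (9) and (16), eliminate $\mathcal E$ with Eq. (6), and insert $g^2=24\pi R$ and $h_i=3\pi a_i$. The result is

$$
\boxed{\;n_{\mathbf p}\to\frac{12\pi}{p^2}\sum_iC_v^{(i)}\hat p_i^2+\frac{C_4(\hat{\mathbf p})}{p^4},\qquad
C_4=24\pi\sum_iC_R^{(i)}\hat p_i^2+C_{\rm cm}+16\pi^2(F_3+F_4)\;} \tag{17}
$$

with

$$
F_3=\sum_iX_i\big[a_i^2+(29Ra_i+64R^2s)\,\hat p_i^2\big], \tag{18}
$$

$$
F_4=-108R^2\,Y(\hat{\mathbf p})+6R\sum_i(U_i-3P_i)\,\hat p_i^2 . \tag{19}
$$

The numerical coefficients do not depend on the temperature or the state.

Equation (17) is a double expansion. If $n_{\mathbf p}$ is expanded in $\ell$ at fixed $T$, $\mu$ and $\nu_i$, and each order is then expanded at large $p$, Eq. (17) gives the $p^{-2}$ and $p^{-4}$ coefficients exactly through order $\ell^2$. By Eq. (7), the omitted terms are $O(\ell Q^7/p^6)$ and $O(\ell^3Q^3)$. The leading $p^{-6}$ term is a two-body term contained in Eq. (8), and in general it must be fitted or subtracted.

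The relations of Refs. [4,8,9] correspond to $F_3=F_4=0$, so they are incomplete at order $\ell^2$. The $R^2$ terms survive even when $a_i=\alpha_{ijkl}=0$. They are quartic in $\hat{\mathbf p}$ and arise from the exchange of identical atoms.

The reason for the omission is visible in Eq. (14). The atom-dimer component of the hard state has amplitude

$$
B_i=-\frac{4M_i}{3p^2}. \tag{20}
$$

The amplitude of a close pair thus diverges as the inverse distance to a third atom, whereas Ref. [8] assumes that it is regular. The Green's function of Ref. [9] has one self-energy insertion, and so contains only the hard subgraph with two soft legs.

### D. Checks

**Ordinary mixture.** For $R=0$, the tail reduces to $16\pi^2\sum_ia_i^2X_i/p^4$. This is Tan's relation for an atom-dimer mixture.

**Three-body equation.** At threshold and low momentum, Eq. (40) of Ref. [18] for the atom-dimer amplitude $\boldsymbol\beta$ becomes

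$$
\frac34p^2\boldsymbol\beta(\mathbf p)+24\pi R\int\frac{d\mathbf k}{(2\pi)^3}\,
\frac{(\mathbf k+\mathbf p/2)\,[(\mathbf p+\mathbf k/2)\cdot\boldsymbol\beta(\mathbf k)]}{p^2+k^2+\mathbf p\cdot\mathbf k}=0 .
$$

One iteration from $\boldsymbol\beta=(2\pi)^3\delta(\mathbf k)\boldsymbol\phi$ gives Eq. (20) at $h_i=0$, including its sign.

**Green's function.** Set $h_i=0$ and $\gamma=g^2s\bar\chi\chi$. A hard atom has the normal propagator

$$
G(z)=\Big[z-\frac{p^2}{2}-\frac{\gamma p^2}{4z-p^2}\Big]^{-1}.
$$

Its poles lie at $E_1=p^2/2+\gamma$ and $E_2=p^2/4$, with residues $Z_1=1-4\gamma/p^2$ and $Z_2=4\gamma/p^2$. To second order in $\Delta$, the frequency sum gives $n_{\mathbf p}=|\Delta|^2\sum_jZ_jG(-E_j)^2$. Here $G(-E_1)^{-1}=-(p^2+2\gamma/3)$ and $G(-E_2)^{-1}=-3p^2/4$. Hence

$$
n_{\mathbf p}=\frac{|\Delta|^2}{p^4}\Big[1+\Big(-\frac{16}3+\frac{64}9\Big)\frac{\gamma}{p^2}\Big],
$$

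which independently reproduces the coefficient $16/9$ of $g^4s$ in Eq. (16).

## IV. High-frequency tail of the rf spectrum

We consider transfer to an empty, noninteracting internal state with Rabi frequency $\Omega_{\rm rf}$, normalized as in Ref. [4]. As usual, the tail is the discontinuity of the large-frequency expansion of the response function [15]. With $p$ replaced by $\sqrt\omega$, the counting of Sec. II B selects the same operators.

Since $H_{\mathbf p}$ is quadratic, removing the atom at $\mathbf p$ leaves one quasiparticle at $-\mathbf p$. To lowest order, the state left behind is

$$
-\frac{\Delta}{p^2}\,c_-^\dagger|0\rangle+\sum_iB_i\,b_{-,i}^\dagger\chi|0\rangle .
$$

The two components differ in energy by $p^2/4$, and $V_2$ mixes them with matrix element $-gp_i/2$. The amplitude on the dimer-like eigenstate is therefore

$$
B_i+\frac{2g\hat p_i}{p}\Big(-\frac{\Delta}{p^2}\Big)=-\frac{4}{3p^2}\big(h_i\phi_i+2g^2\hat p_i\phi_{\hat p}\big).
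$$

This branch lies at $\omega=3p^2/4$ and has weight $W_d/p^4$, where

$$
W_d=\frac{16}9\bar\chi\chi\sum_i\big|h_i\phi_i+2g^2\hat p_i\phi_{\hat p}\big|^2 . \tag{21}
$$

For $h_i=0$, this agrees with the residue $64/9$ found in Sec. III D.

The atom-like branch carries the rest of $n_{\mathbf p}$. It lies at $\omega=p^2+\sigma-\mathcal E$, with

$$
\sigma=w+g^2|\phi_{\hat p}|^2+g^2s\,\bar\chi\chi . \tag{22}
$$

The three terms are the mean-field shift, the pairing shift $|\Delta|^2/p^2$, and the level repulsion due to $V_2$. The c.m. momentum drops out when the integral over $\mathbf p$ is shifted to the relative momentum.

With $W_2=g^2|\phi_{\hat p}|^2$, the golden rule gives

$$
\frac{\Gamma(\omega)}{2\pi\Omega_{\rm rf}^2}=\int\!\frac{d\mathbf p}{(2\pi)^3}\Big\langle\Big[\frac{W_2}{p^2}+\frac{2\mathcal EW_2+W_4-W_d}{p^4}\Big]\delta(\omega-p^2-\sigma+\mathcal E)+\frac{W_d}{p^4}\,\delta\big(\omega-\tfrac34p^2\big)\Big\rangle ,
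$$

to be expanded to first order in $\sigma$ and $\mathcal E$. Denoting the angular average by an overline, the radial integral yields

$$
\Gamma(\omega)=\frac{\Omega_{\rm rf}^2}{2\pi}\left[\frac{\overline{\langle W_2\rangle}}{\omega^{1/2}}
+\frac{\overline{\big\langle\frac32\mathcal EW_2+\frac12\sigma W_2+W_4-(1-\frac{\sqrt3}2)W_d\big\rangle}}{\omega^{3/2}}\right]. \tag{23}
$$

Inserting Eqs. (6), (16), (21) and (22), we obtain

$$
\boxed{\;\Gamma(\omega)\to2\Omega_{\rm rf}^2\left[\frac{\sum_iC_v^{(i)}}{\omega^{1/2}}+\frac{3C_R^{\rm rf}}{2\omega^{3/2}}\right],\qquad
C_R^{\rm rf}=\sum_iC_R^{(i)}+\frac{8\pi}3\,\overline{F_3^{\rm rf}+F_4^{\rm rf}}\;} \tag{24}
$$

with

$$
F_3^{\rm rf}=\sum_iX_i\Big\{\frac{\sqrt3}2a_i^2+\Big[\Big(16\sqrt3-\frac{21}4\Big)Ra_i+(128\sqrt3-174)R^2s\Big]\hat p_i^2\Big\}, \tag{25}
$$

$$
F_4^{\rm rf}=-90R^2\,Y(\hat{\mathbf p})+\frac94R\sum_i(2U_i-7P_i)\,\hat p_i^2 . \tag{26}
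$$

Dropping Eqs. (25) and (26) returns Eq. (16) of Ref. [4]. Thus the rf tail is free of c.m. terms, but it does not measure $C_R$ alone.

## V. Application to a $p_z$-wave resonance

### A. Removing the center-of-mass terms

For the single channel $z$, we drop channel indices and set $x=\hat p_z^2$. Axial symmetry leaves two c.m. moments, $K_\parallel=K_{zz,zz}$ and $K_\perp=K_{zz,xx}=K_{zz,yy}$. Equation (10) becomes

$$
C_{\rm cm}=3\pi R\big[K_\parallel(2-20x+24x^2)+K_\perp(16x-24x^2)\big].
$$

Both polynomials satisfy $f(0)+3f(2/3)=0$. The combination

$$
C_R^{\rm mom}\equiv\frac{C_4(x=0)+3C_4(x=2/3)}{48\pi} \tag{27}
$$

is therefore independent of the c.m. motion at every temperature. Cooling to near $T_{\rm c}$ is not needed for this purpose. Equations (17)–(19) give

$$
C_R^{\rm mom}=C_R+\frac{2\pi}3\Big[\Big(2a^2+29Ra+\frac{128}3R^2\Big)X+\big(6Ra_{dd}-18Ra-72R^2\big)Y\Big]. \tag{28}
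$$

One image taken perpendicular to the $z$ axis determines Eq. (27). If $C_4=c_0+c_1x+c_2x^2$, integrating $C_4/p^4$ over $p_x/2\pi$ gives

$$
\frac1{\rho^3}\Big(\frac{c_0}4+\frac{3c_1}{16}y+\frac{5c_2}{32}y^2\Big),\qquad \rho^2=p_y^2+p_z^2,\quad y=\frac{p_z^2}{\rho^2},
$$

so all three coefficients can be read off. In a trap, within the local density approximation, each contact is replaced by its spatial integral.

### B. Normal phase near resonance

We now let $k_{\rm F}\ell\to0$ at fixed $vk_{\rm F}^3$ and fixed $T/T_{\rm F}$ above the transition. Then $\nu=O(R)$, and at leading order the gas is an ideal mixture [17]. With fugacity $z$ and $\lambda=\sqrt{2\pi/T}$, the atom and dimer densities are

$$
n_f=-\lambda^{-3}{\rm Li}_{3/2}(-z),\qquad n_b=2^{3/2}\lambda^{-3}{\rm Li}_{3/2}(z^2),\qquad n_f+2n_b=\frac{k_{\rm F}^3}{6\pi^2}.
$$

Wick's theorem gives $X=n_fn_b$ and $Y=2n_b^2$.

To evaluate $C_R$ we need the $g^2$ term of $\Omega$,

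$$
\Omega_g=\frac{g^2}2\sum_{\mathbf q,\mathbf k}k_z^2\,\frac{n_{\rm B}(1-f_+-f_-)-f_+f_-}{\nu-k^2}.
$$

Here $f_\pm$ are the Fermi functions at $\mathbf q/2\pm\mathbf k$, and $n_{\rm B}$ is the dimer occupation at $\mathbf q$. At $\nu=0$, the term without Fermi functions is a pure power divergence and drops out. In the other terms $\hat k_z^2$ averages to $1/3$, so $\Omega_g=4\pi R(n_f^2+2n_fn_b)$. Since $\langle H_g\rangle=2\Omega_g$, Eq. (4) gives

$$
C_R=-\frac{2R^2n_b}{v}+8\pi R^2\big(n_f^2+2n_fn_b\big). \tag{29}
$$

At high temperature and $1/v=0$, the sum over three channels agrees with the virial result $24\pi R^2n_f^2$ of Ref. [4].

Equation (29) is of order $R^2k_{\rm F}^6$, as are the new terms. In this regime, the identification of either tail with $C_R$ therefore fails at leading order. At $1/v=0$, the order-$\ell$ rf tail is purely $\omega^{-1/2}$. The $\omega^{-3/2}$ term is then the leading correction throughout the window $Q^2\ll\omega\ll Q^2(Q\ell)^{-1/2}$.

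The results become parameter-free for a weak resonance with $|a|,|a_{dd}|\ll R$. This holds in the pure two-channel model when $R$ is much smaller than the range $r_0$, since $a$ and $a_{dd}$ are then generated only at order $R^2/r_0$. Using $\overline{x^2}=1/5$ in Eq. (24), we find

$$
C_R^{\rm mom}=-\frac{2R^2n_b}{v}+8\pi R^2\Big(n_f^2+\frac{50}9n_fn_b-12n_b^2\Big), \tag{30}
$$

$$
C_R^{\rm rf}=-\frac{2R^2n_b}{v}+8\pi R^2\Big(n_f^2+\frac{128\sqrt3-144}{15}n_fn_b-12n_b^2\Big). \tag{31}
$$

On resonance, $C_R$ is positive at every temperature. In contrast, $C_R^{\rm mom}$ and $C_R^{\rm rf}$ are negative once $n_b/n_f$ exceeds $0.60$ and $0.58$, respectively. This happens below about $1.5T_{\rm F}$.

As $T\to T_{\rm c}$, with the dilute limit taken first, $z\to1$ and $n_b/n_f\to4+4\sqrt2$. Equations (29)–(31) then give the following values.

| Quantity | Value at $1/v=0$, in units of $8\pi R^2n_f^2$ | Sign change at $(vk_{\rm F}^3)^{-1}=$ |
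|---|---|---|
| $C_R$ | $+20.3$ | $+0.022$ |
| $C_R^{\rm mom}$ | $-1064$ | $-1.15$ |
| $C_R^{\rm rf}$ | $-1068$ | $-1.16$ |

The first row makes precise, for small $k_{\rm F}\ell$, the sign change near resonance seen in Refs. [9,10]. The other rows show that the observable tails change sign on the opposite side of the resonance. Far from resonance, where $|\nu|\gg\ell k_{\rm F}^3$, the new terms are a small correction to $C_R$.

## VI. Summary

We have completed the subleading universal relations of a three-dimensional $p$-wave Fermi gas through second order in the short-distance scale. Besides the known two-body terms, the $p^{-4}$ momentum tail and the $\omega^{-3/2}$ rf tail contain a three-body and a four-body contact, with the coefficients given in Eqs. (17)–(19) and (24)–(26). At a $p_z$-wave resonance, Eq. (27) removes the c.m. terms at any temperature. On resonance, the few-body terms are of the same order as $C_R$, and for a weak resonance they dominate it near $T_{\rm c}$.

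We have not fitted the $^{40}$K data [6]. That resonance is strong [19], so $a$ and $a_{dd}$ would be needed as input. Losses, final-state interactions and channel splittings comparable to $p^2$ would also have to be included. Equations (28) and (24) indicate how the two tails, compared with a thermodynamic determination of $C_R$, could constrain these few-body parameters.
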